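# A short self-contained proof for the chromatic number of two flag Kneser graphs of PG(4,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'haeseleer, Metsch and Werner proved that the Kneser graph on line-plane flags of $\mathrm{PG}(4,q)$ has chromatic number $q^3+q^2+1$ for $q>160\cdot36^5\approx 9.7\cdot 10^9$, and described its minimum colourings. We give a short proof that needs no classification of cocliques and works for $q\ge1000$. We also give a self-contained proof of their theorem on line-solid flags for all $q\ge3$.

## 1. Introduction

Let $\Gamma=qK_{5;\{2,3\}}$. Its vertices are the flags $(\ell,\pi)$ of $\mathrm{PG}(4,q)$, where $\ell$ is a line in the plane $\pi$. Two flags $(\ell,\pi)$ and $(\ell',\pi')$ are adjacent if $\ell\cap\pi'=\ell'\cap\pi=\emptyset$. Dualities of $\mathrm{PG}(4,q)$ induce automorphisms of $\Gamma$.

The *point-pencil* of a point $P$ consists of the flags whose line contains $P$. For a line $m$ or a solid $H$ through $P$, it extends to the cocliques (independent sets)
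$$\mathcal F(P,m)=\{(\ell,\pi):P\in\ell\text{ or }m\subset\pi\},\qquad 
\mathcal F(P,H)=\{(\ell,\pi):P\in\ell\text{ or }P\in\pi\subset H\}.$$

**Theorem 1.** *For every prime power $q\ge1000$ we have $\chi(\Gamma)=q^3+q^2+1$. Up to duality, every minimum colouring has the following form. Each colour class is contained in some $\mathcal F(P,m)$ or $\mathcal F(P,H)$, and determines the point $P$ uniquely. These $q^3+q^2+1$ points are distinct and lie in one solid.*

Let $\Gamma'=qK_{5;\{2,4\}}$. Its vertices are the line-solid flags $(\ell,H)$. Two flags $(\ell,H)$ and $(\ell',H')$ are adjacent if $\ell\cap\ell'=\emptyset$, $\ell\not\subset H'$ and $\ell'\not\subset H$.

**Theorem 2.** *For every prime power $q\ge3$ we have $\chi(\Gamma')=q^3+q^2+q+1$. Each class of a minimum colouring lies in a unique point-pencil, and the base points of these pencils are the points of a solid.*

### Previous work

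Both theorems are due to D'haeseleer, Metsch and Werner [3], with Theorem 1 under the hypothesis $q>160\cdot36^5$. Their proof of Theorem 1 rests on the analysis of cocliques by Blokhuis and Brouwer [1], which they supplement in an appendix. Their proof of Theorem 2 rests on the classification by Blokhuis, Brouwer and Szőnyi [2].

The method was extended to $qK_{2d+1;\{d,d+1\}}$ for $d\ge3$ and large $q$ in [4], subject to a conjecture on large cocliques. That conjecture was proved by Metsch and Werner [7] for $d=3$ and by Heering [5] for all $d\ge 3$ and large $q$. I know of no earlier proof of Theorem 1 by a different method or with a smaller bound on $q$.

### What is new

No result from these papers is assumed here. Three short arguments replace the three long parts of the known proof of Theorem 1.

1. One cycle in an incidence graph gives all the structure we need for large cocliques (Proposition 4). This replaces [1] and the appendix of [3]. Our constant is weaker than theirs, but it suffices.
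2. A third moment finds a solid containing a constant proportion of the base points (Lemma 5). This replaces the point-set lemma responsible for the bound $160\cdot36^5$.
3. Marking one point in each relevant plane reduces the exact result to one inequality, (3) below. This removes the successive estimates in [3, §5] on how planes meet the set of unused points.

For Theorem 2, a double count replaces [2], and $q=3$ needs no separate proof.

We keep the overall plan of [3]: find a solid, then study flags that meet it in an unused point. The colouring in Section 2 is taken from there, and the overlap counts in Step 2 and in the case $e=1$ have counterparts there. Lemma 3 is a known observation; compare [7, Lemma 3.1]. Bounding a third moment by a maximum times a second moment is a standard device, familiar from the Roth–Meshulam argument [6].

## 2. Preliminaries and the upper bound

Put
$$t=q^2+q+1,\qquad \theta=q^3+t,\qquad v=q^4+\theta,\qquad N=\theta-q=q^3+q^2+1.$$
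The space $\mathrm{PG}(4,q)$ has $v$ points, $v$ solids and $(q^2+1)v$ lines. A point lies on $\theta$ lines and $(q^2+1)t$ planes. A line lies in $t$ planes and $t$ solids. A solid has $\theta$ points and $\theta$ planes. Inside a solid, a point lies on $t$ lines and $t$ planes, and a line lies in $q+1$ planes.

We use two elementary facts.

**(F1)** Pairwise intersecting lines are all concurrent or all coplanar. In a solid there are therefore at most $t$ of them.

**(F2)** A set of $x$ points of a solid meets at least $xt-\binom x2$ lines of that solid, by inclusion–exclusion.

**A colouring of $\Gamma$ with $N$ colours** [3]. Take a line $g=\{P_0,\dots,P_q\}$ in a solid $S$, and put $m(P_0)=g$. In each plane of $S$ through $g$, number the other lines through $P_0$ as $g_1,\dots,g_q$. Put $m(P)=PP_i$ for $P\in g_i\setminus\{P_0\}$.

Every line of $S$ through a point $P_i$ with $i\ge1$ is of the form $m(P)$: if it is not $g$, it meets the line $g_i$ of the plane it spans with $g$. Now consider any flag $(\ell,\pi)$. Either $\ell$ contains a point of $S\setminus\{P_1,\dots,P_q\}$, or $\ell\cap S=P_i$ for some $i\ge1$, in which case $\pi\cap S$ is a line $m(P)$. So the $N$ cocliques $\mathcal F(P,m(P))$ cover $\Gamma$.

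## 3. Large cocliques have a centre

Call a flag $(\ell,\pi)$ *special at a point* $P$ if $P\in\pi\setminus\ell$. Dually, it is *special at a solid* $H$ if $\ell\subset H$ and $\pi\not\subset H$.

**Lemma 3.** *Let $C$ be a coclique of $\Gamma$ and $P$ a point. The planes of the flags of $C$ that are special at $P$ all contain one line through $P$, or all lie in one solid through $P$. Hence there are at most $t$ such planes and at most $q^2t$ such flags. Dually, at most $q^2t$ flags of $C$ are special at a given solid.*

*Proof.* Two flags special at $P$ whose planes meet only in $P$ are adjacent. So the planes in question give pairwise intersecting lines in the quotient space at $P$, and (F1) applies. Each of these planes has $q^2$ lines missing $P$. ∎

A *centre* of $C$ is a point lying in all planes of $C$, or a solid containing all lines of $C$. Call $C$ *large* if $|C|>15t^2$, and *small* otherwise.

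**Proposition 4.** *For every $q$, a large coclique of $\Gamma$ has exactly one centre.*

*Proof.* View the flags of the coclique $C$ as the edges of a bipartite graph on the lines and planes occurring in $C$. Every flag is special at $q^2$ points. By Lemma 3, at most $vt/q^2\le2t^2$ planes occur, and dually at most $2t^2$ lines occur. The graph has more edges than vertices, so it contains a cycle.

Walk along this cycle to obtain
$$\ell_1\subset\pi_1\supset\ell_2\subset\pi_2\supset\ell_3\subset\pi_3\supset\ell_4,$$
with $\ell_i\ne\ell_{i+1}$ and $\pi_i\ne\pi_{i+1}$ (possibly $\ell_4=\ell_1$). This gives three points $P_i=\ell_i\cap\ell_{i+1}$ and two solids $H_j=\langle\pi_j,\pi_{j+1}\rangle$. We claim that every $(\ell,\pi)\in C$ satisfies one of the five conditions
$$P_1\in\pi,\quad P_2\in\pi,\quad P_3\in\pi,\quad \ell\subset H_1,\quad \ell\subset H_2 .$$

If $\ell$ misses some $\pi_i$, then $\pi\cap\pi_i$ is a single point. As $C$ is a coclique, $\pi$ meets both $\ell_i$ and $\ell_{i+1}$, so this point is $P_i$. Suppose instead that $\ell$ meets $\pi_1,\pi_2,\pi_3$ and lies in neither $H_j$. Then $\ell$ meets each $H_j$ in a single point, so it meets the three planes in the same point. That point lies in $\pi_1\cap\pi_2\cap\pi_3=\ell_2\cap\ell_3$, so it is $P_2$. This proves the claim.

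One of the five conditions therefore holds for more than $3t^2$ flags of $C$. By duality we may assume that it is $P\in\pi$ for a point $P$. Suppose that $P\notin\pi_0$ for some $(\ell_0,\pi_0)\in C$. Every $(\ell,\pi)\in C$ with $P\in\pi$ is then of one of three kinds:

- $P\notin\ell$. There are at most $q^2t$ such flags, by Lemma 3.
- $P\in\ell$ and $\ell$ meets $\pi_0$. There are $t$ such lines, each in $t$ planes.
- $P\in\ell$ and $\pi$ meets $\ell_0$. There are at most $(q+1)t$ such planes, each with $q+1$ lines through $P$.

The total is at most $(3q^2+3q+2)t<3t^2$, a contradiction. So $P$ is a centre.

Finally, if two points are centres, then all planes of $C$ share a line and $|C|\le t^2$. The case of two solids is dual. If a point $P$ and a solid $H$ are centres, then every flag of $C$ is special at $P$ or satisfies $P\in\ell\subset H$, so $|C|\le q^2t+t^2$. Hence the centre is unique. ∎

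## 4. A moment lemma

For a set $A$ of $a$ points and a line $\ell$, put $f_\ell=|\ell\cap A|$, and let
$$D=D(A)=\sum_{\ell:\,f_\ell\ge1}(f_\ell-1).$$
Thus $A$ meets exactly $a\theta-D$ lines.

**Lemma 5.** *Let $a\ge2$, and let $k$ be the largest number of points of $A$ in a solid. Then*

$$\text{(i)}\quad\sum_{H\text{ solid}}\Big(|H\cap A|-\frac aq\Big)^2\le aq^3,
\qquad\qquad
\text{(ii)}\quad k\ge\frac{a(a-1)^2}{qD}-\frac{2a}q-\frac{a^2}{q^4}.$$

*Proof.* Choose a linear form $\varphi$ on $\mathbb F_q^5$ uniformly at random. Let $\xi_P=\mathbf 1[\varphi\text{ vanishes on }P]-1/q$ and $X=\sum_{P\in A}\xi_P$. Each solid $H$ is the kernel of $\varphi$ with probability $(q-1)/q^5$, and then $X=|H\cap A|-a/q$. The $\xi_P$ have mean zero and are pairwise independent. So $\mathbb EX^2=a(q-1)/q^2$, which gives (i).

By independence, $\mathbb E\,\xi_P\xi_Q\xi_R=0$ if $P,Q,R$ are non-collinear or exactly two of them coincide. If all three coincide, the value is $(q-1)(q-2)/q^3\ge0$. If they are distinct and collinear, it is $q^{-2}-q^{-3}$.

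Let $T$ be the number of ordered triples of distinct collinear points of $A$. We have $X\le k$ for $\varphi\neq0$, and $X=a(q-1)/q$ for $\varphi=0$. Hence
$$T\,\frac{q-1}{q^3}\le\mathbb EX^3\le k\,\mathbb EX^2+\frac{a^3(q-1)}{q^6},
\qquad\text{so}\qquad T\le kaq+\frac{a^3}{q^3}.$$
On the other hand, the Cauchy–Schwarz inequality over the lines meeting $A$ gives
$$a^2(a-1)^2=\Big(\sum f_\ell(f_\ell-1)\Big)^2\le D\sum f_\ell^2(f_\ell-1)=D\,\big(T+2a(a-1)\big).$$
The two bounds on $T$ give (ii). ∎

## 5. Proof of Theorem 1

Let $q\ge1000$, and take a colouring of $\Gamma$ with at most $N$ classes. Let $A$ be the set of points, and $B$ the set of solids, that are centres of large classes. Put $a=|A|$, $b=|B|$ and $D=D(A)$. By duality we may assume $a\ge b$. There are at most $r:=N-a-b$ small classes. The *special flags* of a large class are those special at its centre.

### Step 1. Almost all classes are centred at points

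Exactly $t\big((q^2+1)v-a\theta+D\big)$ flags have a line that misses $A$. Each of them has its plane in a solid of $B$, or is a special flag of a large class, or lies in a small class.

Let $\lambda_H$ be the number of lines of the solid $H$ that meet $A$. Then $t\theta-(q+1)\lambda_H$ of these flags have their plane in $H$. By Lemma 3,
$$t\big((q^2+1)v-a\theta+D\big)\le\sum_{H\in B}\big(t\theta-(q+1)\lambda_H\big)+Nq^2t+15t^2r.$$
Divide by $t$ and use $a+b=N-r$. Since $N(\theta+q^2)-(q^2+1)v=2q^5+q^4+q^3+q^2$, we obtain
$$D+\frac{q+1}t\sum_{H\in B}\lambda_H+(\theta-15t)\,r\ \le\ 2.1\,q^5. \tag{1}$$
Here $\theta-15t\ge0.98q^3$. So $r\le3q^2$, and $a\ge(N-r)/2\ge0.48q^3$.

By Lemma 5(i), at most $4q^5/a\le9q^2$ solids contain fewer than $a/(2q)$ points of $A$. Every other solid $H$ contains at least $\lceil0.24q^2\rceil$ points of $A$. Applying (F2) to that many points gives
$$\lambda_H\ge0.24q^2(t-0.12q^2)\ge0.21q^2t .$$
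If $b'$ solids of $B$ are of this second kind, then (1) gives $0.21q^3(b'+r)\le2.1q^5$. Therefore
$$N-a=b+r\le 9q^2+10q^2=19q^2. \tag{2}$$

### Step 2. Almost all these points lie in one solid

Let $S$ be a solid for which $k=|S\cap A|$ is largest. By (2), we have $0.98q^3\le a-1<a\le1.1q^3$. By (1), we have $D\le2.1q^5$. Lemma 5(ii) gives
$$k\ge\frac{0.98^3}{2.1}\,q^3-4q^2\ge0.42q^3.$$
A line not in $S$ through a point of $A\cap S$ contributes to $D$ its number of points in $A\setminus S$. Summing over these lines gives $D\ge k(a-k)$, so $a-k\le5q^2$. Together with (2), this shows that
$$e:=N-k\quad\text{satisfies}\quad 0\le e\le24q^2.$$

### Step 3. We have $e=0$

Suppose that $e\ge1$. For each point of $A\cap S$ choose one large class with that centre, and call these $k$ classes *inner*. There are at most $e$ other classes. Since $|S\setminus A|=q+e$, we can choose
$$W\subseteq S\setminus A\quad\text{with}\quad|W|=q+y,\qquad y=\min(e,q^2).$$

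A *test plane* is a plane that meets $W$ and is not contained in $S$. Each line of $S$ lies in $q^2$ planes not contained in $S$. So by (F2) there are at least $q^2\big((q+y)t-\binom{q+y}2\big)$ test planes.

In each test plane $\pi$, mark one point of $W$. The $q$ flags $(\ell,\pi)$ for which $\ell\cap S$ is the marked point are called *test flags*. We bound the number of non-special test flags in a large class.

- If the centre is a point of $S$, there are none, because the centre is not in $W$.
- If the centre is a point outside $S$, there is at most one for each of the $(q^2+1)t$ planes through it.
- If the centre is a solid, there are at most $q$ for each of its $\theta$ planes.

Each bound is at most $t^2$, and a large class has at most $q^2t$ special flags. So every class, large or small, contains at most $15t^2\le16q^4$ test flags.

Say that an inner class *uses* a test plane if that plane occurs in one of its special flags. Let $p$ be the number of test planes used by at least one inner class. All test flags in inner classes are special, so the inner classes together contain at most $qp$ test flags. Counting all test flags and dividing by $q^3$ gives
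$$(q+y)t-\binom{q+y}2\ \le\ \frac p{q^2}+16qe. \tag{3}$$

**Case $e\ge2$.** By Lemma 3, $p\le kt\le q^2(q+1)t$. So (3) gives $(y-1)t\le\frac12(q+y)^2+16qe$. Since $t\ge q^2$ and $y\le e$, it follows that
$$\big(y-\tfrac32\big)q^2-\tfrac12y^2-17qe\le0. \tag{4}$$
If $q^2\le e\le24q^2$, then $y=q^2$ and the left side is at least $\frac12q^4-408q^3-\frac32q^2>0$.

If $2\le e\le q^2$, then $y=e$ and the left side is concave in $e$. It is positive at $e=q^2$, as just shown. At $e=2$ it equals $\frac12q^2-34q-2>0$. So (4) fails in both ranges.

**Case $e=1$.** Now $|W|=q+1$ and $k=q^3+q^2$. We show that $p\le kq^2+qt$.

Consider an inner class with centre $P$. By Lemma 3, the planes it uses contain a common line $m\ni P$ or lie in a common solid $H\ni P$.

- If $m\subset S$, it uses at most $q^2$ planes.
- If $m\not\subset S$, it uses at most $|W|\le q^2$ planes, since each is spanned by $m$ and a point of $W$.
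- If $H=S$, it uses none.
- If $H\ne S$, it uses at most $q|H\cap W|$ planes, since each line of $H\cap S$ lies in $q$ planes of $H$ other than $H\cap S$.

So the class uses at most $q^2$ planes unless $W\subset H\ne S$. In that case, assign it to one such solid $H$.

Suppose that $j\ge1$ classes are assigned to $H$, with centres $P_1,\dots,P_j$. At most $t-1=q^2+q$ test planes of $H$ contain $P_1$. For $i>1$, only $q^2$ planes of $H$ contain $P_i$ but not $P_1$. These $j$ classes therefore use at most $jq^2+q$ planes in total. At most $t$ solids contain $W$, so $p\le kq^2+qt$.

Now (3) gives
$$q^3+\tfrac32q^2+\tfrac32q+1\le q^3+q^2+\frac tq+16q,$$
which is false for $q\ge1000$.

### Conclusion

We have shown that $k=N$. So there are exactly $N$ classes, all are large, and their centres are distinct points of $S$. Together with the colouring in Section 2, this gives $\chi(\Gamma)=N$.

By Lemma 3, a class with centre $P$ lies in some $\mathcal F(P,m)$ or $\mathcal F(P,H)$. Conversely, any such inclusion makes $P$ a centre of the class, so $P$ is unique by Proposition 4. ∎

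## 6. Proof of Theorem 2

In this section, flags are line-solid flags. The next bound is due to Blokhuis, Brouwer and Szőnyi [2]. We prove it by a double count like the one that begins the proof of Proposition 4.

**Lemma 6.** *A coclique $C$ of $\Gamma'$ that lies in no point-pencil has at most $(2q^2+q+1)t$ flags.*

*Proof.* Since $C$ is a coclique, the following holds:

$(*)$ If $(\ell,H),(\ell',H')\in C$ and $\ell,\ell'$ are skew, then $\langle\ell,\ell'\rangle\in\{H,H'\}$.

Call a line *light* if it occurs in exactly one flag of $C$, and *heavy* if it occurs in more. Let there be $u$ light and $h$ heavy lines.

We first show that $h\le t$. By $(*)$, heavy lines pairwise intersect. If they are coplanar, we are done. Otherwise they all pass through a point $P$. Choose $(\ell_0,H_0)\in C$ with $P\notin\ell_0$. A heavy line meeting $\ell_0$ lies in the plane $\langle P,\ell_0\rangle$, and a heavy line skew to $\ell_0$ lies in $H_0$ by $(*)$. The second kind occurs, so $P\in H_0$. Thus all heavy lines pass through $P$ and lie in $H_0$, and $h\le t$.

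Now count the pairs $(\ell,S)$ in which $S$ is a solid containing $\ell$, and $(\ell,H)\in C$ for some $H\ne S$. For fixed $S$, these lines pairwise intersect by $(*)$, so there are at most $t$ of them. Hence $(t-1)u+th\le tv$. It follows that
$$|C|\le u+th\le\frac{t(v-h)}{t-1}+th\le\frac{t(v-t)}{t-1}+t^2=(2q^2+q+1)t. \qquad ∎$$

*Proof of Theorem 2.* The pencils of the $\theta$ points of a solid cover $\Gamma'$.

Conversely, take a colouring with at most $\theta$ classes. For each class contained in a point-pencil, choose the base point of one such pencil. Let $A$ be the set of chosen points, and write $|A|=\theta-x$. At most $x$ classes lie in no pencil, and they must cover all flags whose line misses $A$. If $n_0$ lines miss $A$, Lemma 6 therefore gives
$$n_0\le x(2q^2+q+1).$$

Put $f_\ell=|\ell\cap A|$, and call $\ell$ *partial* if $2\le f_\ell\le q$. Each of the $q^4+x$ points $Z\notin A$ satisfies $\sum_{\ell\ni Z}(1-f_\ell)=\theta-|A|=x$. Summing over these points gives
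$$E:=\sum_{\ell\text{ partial}}(f_\ell-1)(q+1-f_\ell)=(q+1)n_0-x(q^4+x).$$
For $q\ge3$ we have $(q+1)(2q^2+q+1)-q^4\le7$. Hence $0\le E\le x(7-x)$, so $x\le7$ and $E\le12$.

Each partial line contributes at least $q-1\ge\frac23f_\ell$ to $E$. So at most $18$ points of $A$ lie on partial lines. Each remaining point of $A$ is joined to every other point of $A$ by a line contained in $A$. By induction, the span of the remaining points is contained in $A$. There are at least $\theta-25>t$ of them, so $A$ contains a solid $S$.

Thus $A=S$. There are exactly $\theta$ classes, one in the pencil of each point of $S$. The class belonging to $P$ must contain every flag whose line meets $S$ only in $P$, so it lies in no other point-pencil. ∎
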